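# THE VACANT SET OF BROWNIAN INTERLACEMENTS AT THE CRITICAL LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacant set of Brownian interlacements in $\mathbb R^d$, $d\ge3$, at its percolation threshold. We prove that the component of the origin inside a large box has zero lower density, almost surely. We also prove that the phase transition is continuous unless the number of components crossing a large annulus fails to be tight. Thus continuity follows from hyperscaling, which is expected for $d=3,4,5$. The main tool is a localized Harris–FKG inequality, obtained by reconnecting trajectories in pairs.

## 0 Introduction

This article concerns the critical level of the vacant set of Brownian interlacements, and the question whether an unbounded vacant component can exist there.

Brownian interlacements were constructed by Sznitman [Sz]. They form a Poisson cloud of doubly infinite Brownian trajectories in $\mathbb R^d$, $d\ge3$, with intensity proportional to a level $\alpha>0$. The vacant set $\mathcal V^\alpha$ consists of the points at distance more than $1$ from all trajectories. Other radii reduce to this one by scaling. Li [Li] proved that $\mathcal V^\alpha$ has a percolation threshold $\alpha_*\in(0,\infty)$, and asked in his closing remark whether $\mathcal V^{\alpha_*}$ percolates. Mu and Sapozhnikov [MS] showed that there is never more than one unbounded component. For the discrete model, the transition is known to be sharp [DGRST], but this does not decide what happens at the threshold.

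For Bernoulli percolation the corresponding question was settled recently, through the reduction of Kozma and Nitzan [KN] and the proof of their gluing inequality (see [Le], [Op], [Go]). That proof uses the fact that revealing a cluster can only reduce connectivity outside it. No such property is available here, because a vacant cluster certifies the absence of entire trajectories.

We now state our results. Let $B_\infty(x,L)$ be the closed $\ell^\infty$-ball, let $|\cdot|$ denote the volume of a set, and let $\theta(\alpha)$ be the probability that the origin lies in an unbounded component of $\mathcal V^\alpha$. Let $\mathcal C_L$ be the component of the origin in $\mathcal V^\alpha\cap B_\infty(0,L)$, which is empty if the origin is covered.

**Theorem 0.1.** *Let $d\ge3$ and $\alpha=\alpha_*$. Then almost surely*
$$\liminf_{L\to\infty}L^{-d}\,|\mathcal C_L|=0. \tag{0.1}$$

Next, let $\mathcal N_L$ be the number of components of $\mathcal V^\alpha\cap B_\infty(0,2L)$ that meet both $B_\infty(0,L)$ and $\partial B_\infty(0,2L)$.

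**Theorem 0.2.** *For $d\geq 3$ there is $\delta_0=\delta_0(d)>0$ such that, at $\alpha=\alpha_*$, at least one of the following holds.*

1. *$\mathcal V^{\alpha_*}$ almost surely does not percolate, and $\theta(\alpha)\to0$ as $\alpha\uparrow\alpha_*$.*
2. *For every $N$, one has $\mathbb P[\mathcal N_{2^k}>N]>\delta_0$ for all $k$ outside a set of density zero.*

*In particular, if $(\mathcal N_L)_{L\ge1}$ is tight at $\alpha_*$, then the phase transition is continuous.*

Tightness of the number of crossing components is a standard form of hyperscaling (see [Ai], [BCKS]). It is expected below dimension six; see [CDPR] for predictions and simulations for the discrete vacant set. We do not prove it, so the unconditional statement $\theta(\alpha_*)=0$ remains open.

Both theorems come from one criterion. Let $\mathcal E$ be an event for the vacant set, contained in $\{0\text{ is vacant}\}$, and put
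$$\mathcal M=\{x\in\mathbb R^d:\ \mathcal V^\alpha-x\in\mathcal E\}.$$
Let $N_L(\mathcal E)$ be the number of components of $\mathcal V^\alpha\cap B_\infty(0,2L)$ that meet $\mathcal M\cap B_\infty(0,L)$ in positive volume.

**Theorem 0.3.** *There is $\delta_0(d)\in(0,1/4)$ with the following property. Let $\alpha>0$ and $\mathbb P[\mathcal V^\alpha\in\mathcal E]>0$. Suppose that, for some $N$, the set*
$$\{k:\ \mathbb P[N_{2^k}(\mathcal E)\le N]\ge1-\delta_0\} \tag{0.2}$$
*has positive upper density. Then for some $\alpha'>\alpha$, the set $\mathcal V^{\alpha'}$ almost surely percolates in a slab $\mathbb R^2\times[-L,L]^{d-2}$. In particular $\alpha<\alpha_*$.*

We now comment on the proof. Suppose that boundedly many components share $\mathcal M$ in a box of size $Kr$. An interface between them meets at least $cK^{d-1}$ boxes of size $r$. Hence slightly more than $K$ artificial links of length about $r$, placed at random, merge them. We show that this many links hardly change connection probabilities, so the components must have been merged already.

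A link can be simulated by conditioning on a local increasing event. By the Harris–FKG inequality, the effect of one random link is then at most a constant times the standard deviation of a spatial average of such events. With independence this would be $K^{-d/2}\ll1/K$. For interlacements it can be as large as $K^{-(d-2)/2}$, which suffices only for $d\ge5$. The loss arises because the conditioning removes whole trajectories, and is therefore felt far away.

For $d=3,4$ we cancel this distant effect while keeping monotonicity. Suppose two trajectories visit a ball, and meet both on their way in and on their way out. Their union then contains two trajectories that have the same four ends and avoid the ball. Lemma 2.2 turns this observation into an inequality.

Several ingredients have precedents. Comparing a surface with the square root of a volume goes back to [AKN] in percolation and to the Imry–Ma argument [AW]. Merging by sparse links is in the spirit of [BT]. Cerf [Ce] pointed out that for Bernoulli percolation, long-range order within boxes of linear size would suffice for continuity. Exchanging paths at their intersections is familiar for loop soups [We].

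The article is organized as follows. Section 1 collects facts on interlacements and Poisson processes, and estimates the dependence between distant balls. Section 2 bounds the effect of a random link. Section 3 proves the theorems. Constants $c,C$ may change from line to line, and depend only on $d$ unless we say otherwise.

## 1 Some useful facts

### 1.1 Brownian interlacements

We write $B(x,r)$ for closed Euclidean balls, $P_z$ for Wiener measure and $g$ for the Green function. The $\epsilon$-sausage of a path is the closed $\epsilon$-neighborhood of its range.

Interlacements at level $\alpha$ are a Poisson process of intensity $\alpha\nu$ on doubly infinite paths modulo time shift. We use the following properties of $\nu$, from [Sz, Section 2].

**(a)** For trajectories that hit a compact set $S$, the entrance point is distributed according to the equilibrium measure $e_S$, of mass $\operatorname{cap}(S)$. Given the past, the trajectory continues as a Brownian motion.

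**(b)** The measure $\nu$ is invariant under isometries and time reversal. Its image under $w\mapsto r^{-1}w(r^2\cdot)$ is $r^{d-2}\nu$.

It follows that, for measurable $f\ge0$,
$$\int\nu(dw)\int_{\mathbb R}f(w(t+\cdot))\,dt=\int_{\mathbb R^d}E^{(2)}_z[f]\,dz, \tag{1.1}$$
where $E_z^{(2)}$ refers to two-sided Brownian motion through $z$. Indeed, on the left the position at time $0$ has Lebesgue distribution, since the equilibrium potential of a ball equals $1$ on that ball. The future is Brownian given the past, by (a), and the past is Brownian by time reversal.

We write $\|\cdot\|$ for the norm of $L^2(\nu^{\otimes l})$, for any $l$. An event is *increasing* if it is preserved when the vacant set grows. Increasing events are positively correlated, by the Harris–FKG inequality [LP1, Theorem 20.4]. Translations act ergodically on $\mathcal V^\alpha$ [Li, Section 1.3].

### 1.2 Poisson processes

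Let $\omega$ be a Poisson process of intensity $n\nu$. Put $D_wG=G(\omega+\delta_w)-G(\omega)$ and $u_l^G=\frac1{l!}\mathbb E[D^lG]$. A square-integrable $G$ has the chaos expansion $G=\mathbb EG+\sum_{l\ge1}I_l(u_l^G)$, and
$$\operatorname{Cov}(F,G)=\sum_{l\ge1}l!\,n^l\int u_l^Fu_l^G\,d\nu^{\otimes l}; \tag{1.2}$$
see [LP1, Chapter 18].

Give the points of $\omega$ independent uniform labels in $[0,1]$. Let $\mathcal F_t$ be generated by the points with label less than $t$, and let $\widetilde\omega$ be the compensated labelled process. The Clark–Ocone formula [LP2] states that
$$G=\mathbb EG+\int\mathbb E[D_wG\mid\mathcal F_t]\;\widetilde\omega(dt,dw). \tag{1.3}$$
For predictable $H$ we use the Itô isometry and, for $q\ge2$, the Kunita inequality (see [MR]):
$$\mathbb E\Big|\int H\,d\widetilde\omega\Big|^q\le C_q\,\mathbb E\Big[\Big(\int_0^1n\nu(H_t^2)\,dt\Big)^{q/2}+\int_0^1n\nu(|H_t|^q)\,dt\Big]. \tag{1.4}$$

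### 1.3 Two distant balls

Let $U=B(x,\varrho)$. An *excursion* runs from an entrance into $U$ until the next visit to $\partial B(x,2\varrho)$. For $w$ hitting $U$, let $\pi_U(w)$ be its finite sequence of excursions, and let $\nu_U$ be the image of $\nu$ under $\pi_U$. Let $\mathcal H_U\subset L^2(\nu)$ consist of the functions of $\pi_U$, extended by $0$ to trajectories that miss $U$.

Under $\nu_U$, the length $j(\mathbf e)$ of the sequence $\mathbf e$ is geometric with ratio $2^{2-d}\le1/2$. Hence $b(\mathbf e)=2^{j(\mathbf e)/10}$ belongs to $L^4(\nu_U)$.

**Lemma 1.1.** *There is $k_0$ with the following property. Let $U_i=B(x_i,1)$, $i=1,2$, with $k=|x_1-x_2|\ge k_0$. On trajectories that hit both balls, the image of $\nu$ under $(\pi_{U_1},\pi_{U_2})$ has a density $\kappa$ with respect to $\nu_{U_1}\otimes\nu_{U_2}$. For some $\kappa_i\in L^2(\nu_{U_i})$,*
$$\kappa(\mathbf e,\mathbf e')\le Ck^{2-d}b(\mathbf e)b(\mathbf e'),\qquad|\kappa(\mathbf e,\mathbf e')-\kappa_1(\mathbf e)-\kappa_2(\mathbf e')|\le Ck^{-3}b(\mathbf e)b(\mathbf e'). \tag{1.5}$$

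*Proof.* Densities on spheres are taken with respect to the uniform probability. Let $q_i(y,\cdot)$ and $q(y,\cdot)$ be the entrance densities from $y$ into $U_i$ and into $U_1\cup U_2$. Let $h(y)$ be the probability of avoiding $U_1\cup U_2$, and let $e$ be the density of $e_{U_1\cup U_2}$. Put $c_1=\operatorname{cap}(U_i)$ and $h_1=1-2^{2-d}$.

As reference measure, take independent Brownian excursions with uniform starting points. By (a), $\nu_{U_i}$ has density
$$c_1h_1\prod_{l<j}q_i(y_l,z_{l+1}),$$
where $z_l$ and $y_l$ are the start and end of the $l$-th excursion. The joint density is a sum over the shuffles of $\mathbf e$ and $\mathbf e'$. Each shuffle contributes the product of $e$ at its first point, one factor $q$ for each transition, and $h$ at its last point.

By the Poisson kernel formula, $q_i(y,z)\asymp1$ for $|y-x_i|=2$, and
$$q_i(y,z)=|y-x_i|^{2-d}(1+O(1/k))\qquad\text{for }|y-x_i|\ge k/2.$$
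Subtracting the paths that visit the other ball, we get, for $|y-x_i|=2$ and $z\in\partial U_i$,
$$\frac{e(z)}{c_1},\quad\frac{h(y)}{h_1},\quad\frac{q(y,z)}{q_i(y,z)}\ \in\ [1-C/k,\,1]. \tag{1.6}$$

Now let $|y-x_1|=2$ and $z\in\partial U_2$. Decompose the path at its exit point $v$ from $B(x_1,k/2)$. On the event that $U_1$ has not been hit, $v$ has density $c_k(1+\varepsilon_1(y,v))$, with a constant $c_k\asymp1$. Also $q(v,z)=|v-x_2|^{2-d}(1+\varepsilon_2(v,z))$. Both errors are $O(1/k)$, by the Poisson kernel formula and the same subtraction. Integrating over $v$ gives
$$q(y,z)=g_k\big(1+a_1(y)+a_2(z)+O(k^{-2})\big),\qquad g_k\asymp k^{2-d},\quad a_1,a_2=O(1/k). \tag{1.7}$$
The same holds with the balls exchanged.

Let $J=j(\mathbf e)+j(\mathbf e')$. At most $2\binom{J-2}{i-1}$ shuffles change ball exactly $i$ times. By (1.6) and (1.7), each contributes at most $(Ck^{2-d})^i$ to $\kappa$. Thus $\kappa\le Ck^{2-d}(1+C/k)^J$. We now distinguish three cases.

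- The shuffles with $i\ge3$ contribute at most $Ck^{-3}J^2(1+C/k)^J$ in total.
- If $i=2$, one sequence is inserted into a gap of the other, say $\mathbf e'$ into the $l$-th gap of $\mathbf e$. The contribution is
$$\frac{g_k^2}{c_1h_1\,q_1(y_l,z_{l+1})}\,(1+O(J/k)).$$
This is a function of $\mathbf e$ up to an error $O(Jk^{-3})$.
- If $i=1$, the contribution is $(c_1h_1)^{-1}(1+R(\mathbf e))(1+R'(\mathbf e'))$ times one factor (1.7), where $|R|,|R'|\le\min(1,CJ/k)$. Expanding, this is a function of $\mathbf e$ plus a function of $\mathbf e'$, up to an error $O(J^2k^{-3})$.

For $k_0$ large we have $J^2(1+C/k)^J\le Cb(\mathbf e)b(\mathbf e')$, and (1.5) follows. ∎

Consider now two balls $U_1,U_2$ of any common radius $\varrho$, with centers at distance $k\varrho\ge k_0\varrho$. By scaling, for $f_i\in\mathcal H_{U_i}$,
$$|\nu(f_1f_2)|\le Ck^{2-d}\|f_1\|\,\|f_2\|, \tag{1.8}$$
$$|\nu(f_1f_2)|\le Ck^{-3}\|f_1\|\,\|f_2\|\qquad\text{if }\nu(f_1)=\nu(f_2)=0. \tag{1.9}$$
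We enlarge $k_0$ so that the factor in (1.8) is at most $1/2$. The bound (1.8) tensorizes: for functions of $l$ trajectories, the factor is raised to the power $l$.

The next lemma is a decoupling inequality that needs neither monotonicity nor sprinkling.

**Lemma 1.2.** *Let $U_1,U_2$ be as above, with $\alpha\varrho^{d-2}\ge1$. Let $A_i$ be determined by the excursions of the level-$\alpha$ trajectories at $U_i$, and let $\mathbb P[A_i]\le p\le1$. Then*
$$\mathbb P[A_1\cap A_2]\le Cp^{5/4}+Ck^{-3}p. \tag{1.10}$$

*Proof.* Rescale to $\varrho=1$ and intensity $n\nu$ with $n\ge1$. Apply (1.2) to the two indicators. By the tensorized form of (1.8), the terms with $l\ge3$ sum to at most $Ck^{-3}p$.

For $l\in\{1,2\}$, the $l$-th term equals $\mathbb E[1_{A_1}I_l(v)]$, where $v$ is obtained by applying the kernel $\kappa^{\otimes l}$ to $u_l^{1_{A_2}}$. By (1.5) and (1.2),
$$|v|\le C\,\|u_l^{1_{A_2}}\|\,b^{\otimes l}\le C\sqrt p\,(n^{-1/2}b)^{\otimes l}.$$
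The moment formula [LP1, Theorem 12.7] writes $\mathbb E[I_l(v)^4]$ as a sum over partitions of the $4l$ variables into blocks of sizes $2$, $3$ or $4$. A block of size $i$ contributes a factor at most $n^{1-i/2}\nu_{U_1}(b^i)\le C$. Hence $\mathbb E[I_l(v)^4]\le Cp^2$. By Hölder's inequality, the $l$-th term is at most $Cp^{3/4}p^{1/2}$. ∎

## 2 The effect of a random link

This section is devoted to the following proposition. In the application, $E$ is a connection event and $E_\xi$ is the same event with one more link allowed. The event $F_\xi$ says that the ends of this link are joined by a nearby vacant path. We write $\mathbf{Av}$ for the average over a random index $\xi$, independent of the interlacements.

**Proposition 2.1.** *Fix $\alpha,p_0,C_0>0$. For every sufficiently large $K$ there is $r_0$ such that the following holds for $r\ge r_0$. Let $x_\xi\in\mathbb R^d$ have density at most $C_0(Kr)^{-d}$. Let $E,E_\xi,F_\xi$ be increasing events for $\mathcal V^\alpha$ such that $F_\xi$ depends only on $\mathcal V^\alpha\cap B(x_\xi,r/2)$, and*
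$$\mathbb P[F_\xi]\ge p_0,\qquad E_\xi\cap F_\xi\subset E\subset E_\xi. \tag{2.1}$$
*Then*
$$\mathbf{Av}\;\mathbb P[E_\xi\setminus E]\le K^{-5/4}. \tag{2.2}$$

### 2.1 Reconnecting two trajectories

In this subsection $d\in\{3,4\}$ and $B=B(0,1)$. Let $\Phi$ be the set of nonnegative $\phi\in L^2(\nu)$ that depend only on $w(\mathbb R)\cap B$ and vanish when this set is empty.

The lemma below replaces $\phi$ by a function $T\phi$ of the same mass, spread over a much larger ball. To first order, adding a trajectory drawn from $T\phi$ does no more harm than adding one drawn from $\phi$.

**Lemma 2.2.** *For $M\ge3$ and $\delta\in(0,1)$ there are $\epsilon_0>0$ and a measurable map $T:\Phi\to\mathcal H_{B(0,3M)}$ with the following properties.*

*(i) $T\phi\ge0$ and $\nu(T\phi)=\nu(\phi)$. For integers $q\ge2$,*
$$\nu\big((T\phi)^q\big)\le C_q\,M^{(2-d)(q-1)}\,\nu(\phi)^q, \tag{2.3}$$
*where $C_q$ depends only on $q$ and $d$.*

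*(ii) Let $\epsilon\le\epsilon_0$, and let $\omega$ have intensity $s\nu$ with $s\ge\epsilon^{-1/2}$. Let $G$ be a $[0,1]$-valued decreasing function of the union of the $\epsilon$-sausages, and put $\gamma(w)=-\mathbb E[D_wG]\geq 0$. Then*
$$\nu\big((\phi-T\phi)\gamma\big)\ge-\delta\,s^{-1/2}\|\phi\|. \tag{2.4}$$

*Proof.* The map $T$ will be positively homogeneous, so we assume $\nu(\phi)=1$. Then $\|\phi\|\ge c$. Let $\delta_1\in(0,1)$ be small, to be fixed in terms of $\delta$. Constants $C_*$ may depend on $M$ and $\delta$, but not on $\phi$, $G$, $\epsilon$ or $s$.

Let $h(z)=1-|z|^{2-d}$, and let $\widehat P_z$ be the law of Brownian motion conditioned to avoid $B$. Then $\widehat P_z\le2P_z$ for $|z|\ge2$. Its transition density $\widehat k_t$ is continuous and positive outside $B$. It satisfies $\widehat k_t(z,z')\le k_t(z-z')h(z')/h(z)$, where $k_t$ is the heat kernel.

*Step 1: definition of $T$.* Sample $w$ from $\phi\,d\nu$. Let $S_+$ be the first time after the last visit to $B$ at which $|w|=2M$. Define $S_-$ in the same way with time reversed, and put $y_\pm=w(S_\pm)$.

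Given $w|_{[S_-,S_+]}$, the paths $w(S_\pm\pm\cdot)$ are independent with laws $\widehat P_{y_\pm}$. This follows from (a), the strong Markov property at the successive departures from $B(0,2M)$, and time reversal. The same decomposition at radius $2$ shows that $y_\pm$ have densities at most $C$ with respect to the uniform probability on $\partial B(0,2M)$.

Mark $w$ with independent times $t_\pm$, uniform on $[\tau,2\tau]$. Put $z_\pm=w(S_\pm\pm t_\pm)$ and $\mathbf z=(z_-,z_+)$. We call the part of $w$ between the marked times its *middle*, and the two remaining parts its *ends*. Given the middle, the ends are independent with laws $\widehat P_{z_\pm}$.

Let $A=\{M\le|z|\le3M\}$. Fix $\tau$, independently of $\phi$, so small that $P[\mathbf z\in A^2]\ge1-\delta_1/2$. The density of $\mathbf z$ is
$$p(\mathbf z)=E\Big[\prod_\pm\frac1\tau\int_\tau^{2\tau}\widehat k_t(y_\pm,z_\pm)\,dt\Big].$$
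When both coordinates are within distance $1$ of $A$, we have $1/C_*\le p\le C_*$. There $p$ has a modulus of continuity that does not depend on $\phi$.

Let $\bar p$ be the average of the densities of $z_-$ and $z_+$, conditionally on $\mathbf z\in A^2$. Define
$$T\phi(w)=1\{w\text{ avoids }B\}\int_{\mathbb R}\frac{\bar p}{h^2}(w(t))\,dt. \tag{2.5}$$
By (1.1), $T\phi\,d\nu$ is the law of the trajectory formed by two independent $\widehat P_z$-paths, where $z$ has density $\bar p$. In particular $\nu(T\phi)=1$.

The bound on the laws of $y_\pm$ and the superharmonicity of $g$ give
$$\sup_y\int g(y,z)\bar p(z)\,dz\le CM^{2-d}.$$
By Kac's moment formula, the $(q-1)$-th moment of $T\phi$ under $T\phi\,d\nu$ is therefore at most $C_qM^{(2-d)(q-1)}$. This proves (i).

*Step 2: pairs.* Put
$$\gamma(w,w')=\mathbb E[G(\omega)-G(\omega+\delta_w+\delta_{w'})]=\gamma(w)+\gamma(w')-\chi(w,w'),$$
where $\chi(w,w')=\mathbb E[D_wD_{w'}G]$. By (1.2),
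$$\|\gamma\|\le s^{-1/2},\qquad\|\chi\|\le2s^{-1}. \tag{2.6}$$
In particular $\nu(T\phi\,\gamma)\le Cs^{-1/2}$. So (2.4) is immediate unless $\|\phi\|\le C/\delta$, which we now assume.

*Step 3: the coupling.* Sample a marked trajectory $w_1$ as in Step 1, with marked points $\mathbf z$. Run two further independent paths $\beta_\pm$ with laws $\widehat P_{z_\pm}$. Let $w_\pm$ be the trajectory formed by $\beta_\pm$ and the end of $w_1$ at $z_\pm$.

For a small time $u$, put $z'_\pm=\beta_\pm(u)$. Build a marked trajectory $w_2$ whose ends are $\beta_\pm(u+\cdot)$, and whose middle is sampled from the conditional law of the middle given that the marked points are $\mathbf z'$. With respect to two independent marked samples, $(w_1,w_2)$ has density
$$\widehat k_u(z_-,z_-')\,\widehat k_u(z_+,z_+')\big/p(\mathbf z'). \tag{2.7}$$

Almost surely, the $1$-sausage of a Brownian path from $0$ contains a neighborhood of $B(0,1)$. Indeed, the path enters each of finitely many fixed narrow cones at arbitrarily small times. Hence every unit vector is at distance less than $1$ from the path, and the claim follows by compactness.

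Let $\Gamma$ be the event that $\mathbf z\in A^2$ and, for both signs,
$$\beta_\pm[0,u]\subset B(z_\pm,a\epsilon),\qquad B(z_\pm,(1+a)\epsilon)\subset\text{the }\epsilon\text{-sausage of }w_1.$$
By scaling, we can choose $a\in(0,1)$ and then $u=a'\epsilon^2$, with $a,a'$ depending only on $\delta_1$, so that $P[\Gamma]\ge1-\delta_1$.

On $\Gamma$, the sausages of $w_-$ and $w_+$ are covered by those of $w_1$ and $w_2$. Since $G$ is decreasing,
$$E[\gamma(w_-,w_+);\Gamma]\le E[\gamma(w_1,w_2);\Gamma]. \tag{2.8}$$

*Step 4: the right side of (2.8).* The law of $w_1$ is $\phi\,d\nu$. On $\Gamma$ we have $|z_\pm-z_\pm'|\le\epsilon$. By (2.7) and the uniform continuity of $p$ and $h$, the law of $w_2$ restricted to $\Gamma$ is at most $(1+\delta_1)\phi\,d\nu$ for small $\epsilon$.

Integrating out the marks in (2.7), the law of $(w_1,w_2)$ restricted to $\Gamma$ has $\nu^{\otimes2}$-density at most $C_*\phi(w_1)\phi(w_2)\,J_-J_+$, where
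$$J_\pm=\int_\tau^{2\tau}\!\!\int_\tau^{2\tau}k_u\big(w_1(S_\pm\pm t)-w_2(S_\pm\pm t')\big)\,dt\,dt'.$$
Here each trajectory carries its own times $S_\pm$.

Let $X,X'$ be independent Brownian motions with arbitrary starting points. For times in $[\tau,2\tau]$, the quantity $E[k_u(X_{t_1}-X'_{t_1'})\,k_u(X_{t_2}-X'_{t_2'})]$ is the value of a Gaussian density. In each coordinate, its covariance determinant is at least $2\tau(|t_1-t_2|+|t_1'-t_2'|+u)$. Since $d\le4$, its integral over the four times is at most $C_*\log(1/\epsilon)$.

The function $\phi$ depends only on $w|_{[S_-,S_+]}$. Given these parts, the four outer paths are independent, each with law at most twice a Wiener measure. So the density above has norm at most $C_*\|\phi\|^2\log(1/\epsilon)$. With (2.6),
$$E[\gamma(w_1,w_2);\Gamma]\le(2+\delta_1)\,\nu(\phi\gamma)+C_*s^{-1}\log(1/\epsilon). \tag{2.9}$$

*Step 5: the left side of (2.8).* The sum of the laws of $w_-$ and $w_+$, restricted to $\Gamma$, has a density $f\le2T\phi$ with $\nu(f)\ge2-2\delta_1$. By Cauchy–Schwarz and (2.3),
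$$\|2T\phi-f\|^2\le(2\delta_1)^{1/2}\,\nu\big((2T\phi)^3\big)^{1/2}\le C\delta_1^{1/2}.$$
By (1.1), the joint law of $(w_-,w_+)$ restricted to $\Gamma$ has density at most $C_*\prod_\pm\int1_A(w_\pm(t))\,dt$. The norm of this function is at most $C_*$. Therefore
$$E[\gamma(w_-,w_+);\Gamma]\ge2\nu(T\phi\,\gamma)-C\delta_1^{1/4}s^{-1/2}-C_*s^{-1}. \tag{2.10}$$

Combine (2.8)–(2.10), and use $\nu(\phi\gamma)\le\|\phi\|s^{-1/2}$ and $\|\phi\|\ge c$. This gives
$$\nu\big((\phi-T\phi)\gamma\big)\ge-\Big(C\delta_1^{1/4}+C_*s^{-1/2}\log(1/\epsilon)\Big)s^{-1/2}\|\phi\|.$$
Since $s^{-1/2}\le\epsilon^{1/4}$, we obtain (2.4) by choosing first $\delta_1$ and then $\epsilon_0$. ∎

### 2.2 Proof of Proposition 2.1

Rescale space by $1/r$. The intensity becomes $n\nu$ with $n=\alpha r^{d-2}$, and the sausages have radius $\epsilon=1/r$. The density of $x_\xi$ is now at most $C_0K^{-d}$. In this proof, constants may depend on $p_0$ and $C_0$. Put
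$$M=K^{1/10},\qquad\eta=\delta=K^{-4}.$$
For $d\in\{3,4\}$, let $T$ be the map of Lemma 2.2, translated to $x_\xi$. For $d\ge5$, let $T=0$.

The function $\phi_t^\xi(w)=-\mathbb E[D_w1_{F_\xi}\mid\mathcal F_t]$ belongs to the translate of $\Phi$ by $x_\xi$. By (1.3), and by (1.2) applied to the points with label at least $t$,
$$\mathbb E\int_0^1n\|\phi^\xi_t\|^2dt\le1,\qquad\|\phi^\xi_t\|^2\le\frac1{n(1-t)}. \tag{2.11}$$
We split $1_{F_\xi}-\mathbb P[F_\xi]=Y_\xi+Z_\xi$, where
$$Z_\xi=-\int_{t\le1-\eta}T\phi_t^\xi\,d\widetilde\omega,\qquad Y_\xi=-\int_{t\le1-\eta}(\phi_t^\xi-T\phi_t^\xi)\,d\widetilde\omega-\int_{t>1-\eta}\phi^\xi_t\,d\widetilde\omega.$$
We prove three estimates, valid for large $K$ and for $r$ large in terms of $K$.

*First, $Y_\xi$ nearly satisfies the Harris–FKG inequality.* Let $E'$ be an increasing event and put $\gamma_t(w)=-\mathbb E[D_w1_{E'}\mid\mathcal F_t]\ge0$. For $t\le1-\eta$, apply (2.4) conditionally on $\mathcal F_t$, with $s=n(1-t)\ge n\eta$. When $T=0$ that inequality is trivial. Times $t>1-\eta$ make a nonnegative contribution to the Itô isometry. Hence
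$$\mathbb E[Y_\xi1_{E'}]\ge-\delta\eta^{-1/2}\,\mathbb E\int_0^1\sqrt n\,\|\phi_t^\xi\|\,dt\ge-K^{-2}. \tag{2.12}$$

*Second, $Z_\xi$ is small.* We have $\nu(\phi_t^\xi)\le C\|\phi_t^\xi\|$. By (1.4) with $q=50$, together with (2.3) and (2.11),
$$\mathbb E|Z_\xi|^{50}\le C\big(M^{-1}\log(1/\eta)\big)^{25}+Cn(n\eta)^{-25}\le K^{-2}. \tag{2.13}$$

*Third, the $Y_\xi$ are nearly orthogonal.* Let $D=|x_\xi-x_{\xi'}|$. The function $\phi_t^\xi-T\phi_t^\xi$ belongs to $\mathcal H_{B(x_\xi,3M)}$ and has norm at most $C\|\phi_t^\xi\|$. For $d\le4$ its integral vanishes, and we use (1.9). For $d\ge5$ we use (1.8). In both cases, the times $t\le1-\eta$ contribute at most $C\min(1,(M/D)^3)$ to $\mathbb E[Y_\xi Y_{\xi'}]$.

The remaining times contribute the covariance of $1_{F_\xi}$ and $1_{F_{\xi'}}$, minus the covariance of their conditional expectations given $\mathcal F_{1-\eta}$. This is the series (1.2) with its $l$-th term multiplied by $1-(1-\eta)^l\le l\eta$. It is always at most $1$. For $D\ge k_0$, the tensorized form of (1.8) bounds it by $\eta\sum_ll\,2^{-l}=2\eta$.

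Averaging over independent $\xi$ and $\xi'$, we get
$$\mathbb E\big[(\mathbf{Av}\,Y_\xi)^2\big]\le C(M/K)^3\log K+2\eta\le K^{-13/5}. \tag{2.14}$$

To conclude, let $\Delta_\xi=E_\xi\setminus E$. By (2.1), $F_\xi\cap\Delta_\xi=\emptyset$. Therefore
$$p_0\,\mathbb P[\Delta_\xi]\le-\mathbb E\big[(1_{F_\xi}-\mathbb P[F_\xi])1_{\Delta_\xi}\big]=\mathbb E[Y_\xi1_E]-\mathbb E[Y_\xi1_{E_\xi}]-\mathbb E[Z_\xi1_{\Delta_\xi}].$$
By (2.12), the second term is at most $K^{-2}$. By the Hölder and Young inequalities and (2.13), the third is at most $\frac{p_0}2\mathbb P[\Delta_\xi]+CK^{-2}$. The event $E$ does not depend on $\xi$, so by (2.14) the average of the first term is at most $K^{-13/10}$. Thus $\mathbf{Av}\,\mathbb P[\Delta_\xi]\le CK^{-13/10}$, which implies (2.2) for large $K$. ∎

## 3 From boundedly many components to percolation at a higher level

We work under the assumptions of Theorem 0.3; the constant $\delta_0$ is fixed in Section 3.3. Put $\rho=\mathbb P[\mathcal V^\alpha\in\mathcal E]$ and $\mathcal M_L=\mathcal M\cap B_\infty(0,L)$. Call $2^k$ a *good scale* if $k$ belongs to the set (0.2). We write "$x\leftrightarrow y$ in $U$" when a path in $\mathcal V^\alpha\cap U$ joins $x$ to $y$. By the ergodic theorem,
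$$\ell^{-d}\,|\mathcal M\cap[0,\ell]^d|\longrightarrow\rho\quad\text{in probability as }\ell\to\infty. \tag{3.1}$$
In Sections 3.1 and 3.2, constants may also depend on $\rho$ and $N$.

### 3.1 Connections at a good scale

**Lemma 3.1.** *There are $p_0>0$ and $\lambda\geq 1$ such that, for every large good scale $R$,*
$$\mathbb P[x\leftrightarrow y\text{ in }B(x,\lambda R)]\ge p_0\qquad\text{whenever }|x-y|\le R. \tag{3.2}$$

*Proof.* With probability at least $1/2$, we have both $N_R(\mathcal E)\le N$ and $|\mathcal M_R|\ge\rho R^d$. On this event, by Cauchy–Schwarz, the pairs in $B_\infty(0,R)^2$ that are connected in $B_\infty(0,2R)$ have volume at least $\rho^2R^{2d}/N$.

Take expectations and discard the pairs at distance less than $cR$, for a small $c$. We find a vector $v$ with $cR\le|v|\le CR$ and
$$\mathbb P[0\leftrightarrow v\text{ in }B(0,CR)]\ge c.$$
By isotropy, this holds for all vectors of length $|v|$. Every vector of length at most $R$ is a sum of boundedly many such vectors. The Harris–FKG inequality now gives (3.2). ∎

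### 3.2 One component dominates

Put $\zeta=\rho/4$. By the *halves* of $B_\infty(0,L)$ we mean the four sets $\{x\in B_\infty(0,L):\pm x_i\ge0\}$, $i=1,2$.

**Proposition 3.2.** *There are arbitrarily large $L$ such that, with probability at least $1-2\delta_0$, both of the following hold.*

- *The set $\mathcal M$ has volume at least $8\zeta L^d$ in each half of $B_\infty(0,L)$.*
- *One component of $\mathcal V^\alpha\cap B_\infty(0,2L)$ contains all of $\mathcal M_L$ except for a volume at most $2\zeta L^d$.*

*Proof.* Given $j_0$, some residue class modulo $j_0$ meets the set (0.2) in a set of positive upper density. Some gap between consecutive elements of that set then occurs infinitely often. So we can fix $K$, as large as we wish, such that $R$ and $L=KR$ are both good scales for arbitrarily large $R$.

Tile $B_\infty(0,L)$ by cubes of side $\ell=R/(2d)$, called *cells*. Let $H$ be the event that $N_L(\mathcal E)\le N$ and that $\mathcal M$ fills a proportion at least $\rho/2$ of every cell. By (3.1), $\mathbb P[H]\ge1-\delta_0-o(1)$ as $R\to\infty$. On $H$ the first assertion holds, since $2^{d-1}\rho/2\ge8\zeta$.

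A *random link* $(x,y)$ is obtained by choosing a uniform pair of cells that share a face, and then one uniform point in each. Note that $|x-y|\le R$. Take $J=\lceil K^{9/8}\rceil$ independent links. Let $\sim_i$ be the equivalence relation generated by the first $i$ links and by connection in $B_\infty(0,2L)$.

*The links change little.* Fix points $v,v'$ and the first $i$ links. Apply Proposition 2.1 with $r=2\lambda R$, with $\xi=(x,y)$ the next link, $x_\xi=x$, and
$$E=\{v\sim_iv'\},\qquad E_\xi=\{v\sim_{i+1}v'\},\qquad F_\xi=\{x\leftrightarrow y\text{ in }B(x,\lambda R)\}.$$
The density of $x$ is at most $CL^{-d}\le C_0(Kr)^{-d}$, with $C_0$ independent of $K$. For $K\ge\lambda$ we have $B(x,\lambda R)\subset B_\infty(0,2L)$, so on $F_\xi$ the new link is redundant. Together with (3.2), this verifies (2.1). Summing (2.2) over $i$ gives
$$P[v\sim_Jv',\ v\not\sim_0v']\le2K^{-1/8}.$$
Let $X$ be the volume of the set of pairs in $B_\infty(0,L)^2$ that are related by $\sim_J$ but not by $\sim_0$. Markov's inequality gives
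$$P[X>\zeta^2L^{2d}]\le CK^{-1/8}. \tag{3.3}$$

*The links merge almost everything.* Fix a configuration in $H$. Up to a null set, $\sim_0$ divides $\mathcal M_L$ into at most $N$ classes. Call a union $S$ of these classes *balanced* if $S$ and $\mathcal M_L\setminus S$ both have volume at least $\zeta L^d$.

For a balanced $S$ and cells $a,a'$, put
$$f_a=\frac{|S\cap a|}{|\mathcal M\cap a|},\qquad\mathsf d(a,a')=f_a(1-f_{a'})+f_{a'}(1-f_a).$$
Thus $\mathsf d(a,a')$ is the probability that independent Bernoulli variables with means $f_a$ and $f_{a'}$ differ, so $\mathsf d$ satisfies the triangle inequality. Since $S$ is balanced, the average of $\mathsf d$ over all pairs of cells is at least $c$.

Join each pair of cells by changing one coordinate at a time, and use a step back and forth when $a=a'$. Each adjacent pair is used at most $CK^{d+1}$ times. Hence the average of $\mathsf d$ over adjacent pairs is at least $c/K$. On $H$, a random link therefore joins $S$ to $\mathcal M_L\setminus S$ with probability at least $c/K$.

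Consequently, except with probability $2^N\exp(-cK^{1/8})$, every balanced $S$ is joined to $\mathcal M_L\setminus S$ by a link. In that case no union of $\sim_J$-classes of $\mathcal M_L$ is balanced. Since $|\mathcal M_L|\ge3\zeta L^d$, these classes cannot all have volume less than $\zeta L^d$. So one of them, say $S_0$, satisfies $|\mathcal M_L\setminus S_0|<\zeta L^d$.

Let $S_1$ be the largest $\sim_0$-class in $S_0$. Then $X\ge|S_0|\,(|S_0|-|S_1|)$. If $X\le\zeta^2L^{2d}$, it follows that $|S_0\setminus S_1|\le\zeta L^d$, which gives the second assertion. In view of (3.3), it remains to take $K$ large, and then $R$ large. ∎

### 3.3 Denouement

*Proof of Theorem 0.3.* Choose an event $\mathcal E'$, depending on the vacant set in a bounded region, such that
$$\mathbb P[\mathcal V^\alpha\in\mathcal E\triangle\mathcal E']\le2^{-d}\zeta\delta_0.$$
Define $\mathcal M'$ from $\mathcal E'$ as $\mathcal M$ was defined from $\mathcal E$. By Markov's inequality, $\mathcal M\triangle\mathcal M'$ has volume at most $\zeta L^d$ in $B_\infty(0,L)$, with probability at least $1-\delta_0$.

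Take a large $L$ from Proposition 3.2, and identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$. Call $z\in\mathbb Z^2$ *open* if some component of the vacant set in $B_\infty(Lz,2L)$ contains more than half of the volume of $\mathcal M'$ in each half of $B_\infty(Lz,L)$. Otherwise call $z$ *closed*. For large $L$, this depends only on the vacant set in $B_\infty(Lz,2L)$.

The boxes of two neighboring sites have a half in common. If both sites are open, their components therefore intersect. So an infinite path of open sites yields an unbounded connected vacant set in $\mathbb R^2\times[-2L,2L]^{d-2}$.

With probability at least $1-3\delta_0$, the set $\mathcal M'$ has volume at least $7\zeta L^d$ in each half of $B_\infty(0,L)$, and at most $3\zeta L^d$ of it lies outside one fixed component. Then $0$ is open. As $\alpha'\downarrow\alpha$, the sets $\mathcal V^{\alpha'}$ and $\mathcal V^\alpha$ agree on $B_\infty(0,2L)$ with probability tending to $1$. We may therefore fix $\alpha'>\alpha$ such that, with the same definitions applied to $\mathcal V^{\alpha'}$,
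$$\mathbb P[0\text{ is closed}]\le4\delta_0. \tag{3.4}$$

We work at level $\alpha'$ from now on, and constants again depend only on $d$. Let $\Lambda$ be a large integer. Let $A_i(z)$ be the event that a $*$-path of closed sites goes from $\ell^\infty$-distance $\Lambda^i$ to distance $2\Lambda^i$ from $z$. Put $a_i=\mathbb P[A_i(0)]$. By (3.4), $a_0\le C\delta_0$.

On $A_{i+1}(0)$, both $A_i(z)$ and $A_i(z')$ occur for some $z,z'\in\Lambda^i\mathbb Z^2$ with $|z|_\infty=\Lambda^{i+1}$ and $|z'|_\infty=2\Lambda^{i+1}$. There are at most $C\Lambda^2$ such pairs. The two events are determined in balls of radius $C\Lambda^iL$, whose centers are at distance at least $\Lambda^{i+1}L$. As $L$ is large, Lemma 1.2 applies and gives
$$a_{i+1}\le C\big(\Lambda^2a_i^{1/4}+\Lambda^{-1}\big)a_i.$$
We fix $\Lambda$ and then $\delta_0$, both depending only on $d$, so that by induction $a_{i+1}\le a_i/2$ for all $i$.

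Suppose there is no infinite open path. Then arbitrarily large closed $*$-circuits surround the origin. A circuit whose largest $\ell^\infty$-norm lies in $[\Lambda^{i+1},\Lambda^{i+2})$ forces $A_i(z)$ for one of at most $C\Lambda^4$ points $z\in\Lambda^i\mathbb Z^2$. Since $\sum_i a_i<\infty$, the Borel–Cantelli lemma shows that almost surely this happens for only finitely many $i$. Hence an infinite open path exists almost surely. ∎

*Proof of Theorem 0.1.* Suppose that (0.1) fails with positive probability. Then for some $\delta>0$ and $k_1$, the event
$$\mathcal E=\{|\mathcal C_{2^k}|\ge\delta\,2^{kd}\text{ for all }k\ge k_1\}$$
has positive probability at level $\alpha_*$.

Let $L=2^k$ with $k\ge k_1$. For $x\in\mathcal M_L$ we have $B_\infty(x,L)\subset B_\infty(0,2L)$, so the component of $x$ in the larger box has volume at least $\delta L^d$. Thus $N_L(\mathcal E)\le4^d/\delta$ surely. Theorem 0.3 now gives percolation above $\alpha_*$, a contradiction. ∎

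*Proof of Theorem 0.2.* Suppose that the second alternative fails, and that $\theta(\alpha_*)>0$. Let $\mathcal E$ be the event that the origin lies in an unbounded component. Then $N_L(\mathcal E)\le\mathcal N_L$, so the hypothesis of Theorem 0.3 holds at $\alpha_*$. This is a contradiction, and hence $\theta(\alpha_*)=0$. Components are open and so contain rational points. Therefore $\mathcal V^{\alpha_*}$ almost surely does not percolate.

Finally, $\theta$ is the decreasing limit of the functions $\alpha\mapsto\mathbb P[\mathcal C_L\cap\partial B_\infty(0,L)\neq\emptyset]$, which are continuous. So $\theta$ is upper semicontinuous, and $\theta(\alpha)\to0$ as $\alpha\uparrow\alpha_*$. ∎

**Remark 3.3.** 1) The points joined to the origin by a vacant path of length at most $L$ all lie in $\mathcal C_L$. By Theorem 0.1, balls for the intrinsic distance at level $\alpha_*$ therefore have zero lower density.

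2) The case left open is an unbounded critical component whose trace in a large box splits into unboundedly many pieces, joined only outside the box. Section 3.2 then breaks down, because small pieces may line the interfaces between large ones. Excluding this case would prove $\theta(\alpha_*)=0$.
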